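# Boundary volume bounds under a lower Ricci curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Kapovitch bounded the boundary volume of an Alexandrov space by the area of a model sphere. They asked whether any bound survives under a lower Ricci bound. We prove such a bound for all noncollapsed RCD spaces, with no lower volume assumption, and we answer their question on collapse. For smooth manifolds with convex boundary, their sharp inequality and its rigidity hold under a Ricci bound when the centre is not too close to the boundary. For an arbitrary centre and a nonpositive lower bound, the inequality holds up to a factor $39n^2$.

## 1. Introduction

Throughout, $n\ge2$ is an integer, $k=n-1$, and $K_-=\max(-K,0)$. Let $\operatorname{sn}$ solve $\operatorname{sn}''+\kappa\operatorname{sn}=0$ with $\operatorname{sn}(0)=0$ and $\operatorname{sn}'(0)=1$. Put $\operatorname{cs}=\operatorname{sn}'$ and $\operatorname{tn}=\operatorname{sn}/\operatorname{cs}$. The model sphere of radius $R$ has area
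$$A(R)=|\mathbb S^{n-1}|\operatorname{sn}(R)^{n-1}.$$

### Previous results

Let $X^n$ be an Alexandrov space of curvature $\ge\kappa$, and let $R\le\pi/(2\sqrt\kappa)$ if $\kappa>0$. Deng and Kapovitch [DK] proved
$$\mathcal H^{n-1}(\partial X\cap B_R(p))\le A(R),\tag{1}$$
together with $\mathcal H^{n-1}(\partial X)\le A(R)$ when $X=\bar B_R(p)$, and they classified the equality cases. The case $\kappa=1$, $R=\pi/2$ is due to Petrunin [P], with rigidity by Grove and Petersen [GP].

An $\mathrm{RCD}(K,n)$ space is *noncollapsed* if its measure is $\mathcal H^n$. Its boundary $\partial X$ is the closure of the set of points having a half-space as a tangent cone. This class contains the Alexandrov spaces of curvature $\ge K/(n-1)$ and the manifolds with convex boundary and $\mathrm{Ric}\ge K$. To my knowledge, the best estimate in this class is due to Bruè, Naber and Semola [BNS, Theorem 1.4]:
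$$\mathcal H^{n-1}(\partial X\cap B_1(p))\le C(K,n,v)\quad\text{provided that }\mathcal H^n(B_1(p))>v>0.$$

In [DK, §1.1], Deng and Kapovitch ask whether there is a bound independent of $v$. They ask whether the model value is the sharp bound, and what the equality cases are. They also ask whether a lower bound on boundary volume prevents collapse to dimension less than $n-1$.

### New results

**Theorem A.** Let $X$ be a noncollapsed $\mathrm{RCD}(K,n)$ space. For $p\in X$ and $0<r\le R$,
$$\mathcal H^{n-1}(\partial X\cap \bar B_R(p))\le CR^{n-1},\qquad \mathcal H^n(B_r(\partial X)\cap B_R(p))\le C\,rR^{n-1},$$
where $C$ depends only on $n$ and an upper bound for $K_-R^2$.

**Theorem B.** Let $M^n$, $n\ge3$, be a complete connected Riemannian manifold with convex boundary and $\mathrm{Ric}\ge(n-1)\kappa$. Let $p\in M$ and $R>0$, with $R<\pi/(2\sqrt\kappa)$ if $\kappa>0$.

1. Define $R_*\in(0,R)$ by
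$$\operatorname{tn}R_*=\frac{2-\beta}{2+\beta}\operatorname{tn}R,\qquad \beta=\min\{1,\operatorname{cs}(R)^2\}.$$
If $d(p,\partial M)\ge R_*$, then $\mathcal H^{n-1}(\partial M\cap\bar B_R(p))\le A(R)$. Equality holds only if $M$ is the closed model ball of radius $R$ centred at $p$.
2. If $\kappa\le0$, then $\mathcal H^{n-1}(\partial M\cap\bar B_R(p))\le39n^2A(R)$ for every $p$ and $R$.

For $\kappa=0$ we have $R_*=R/3$. For $\kappa=-1$ we have $R_*<\frac12\log2$ for every $R$.

Theorem A follows from a packing estimate that allows any reference measure. Call a ball $B_r(x)$ *$\varepsilon$-deficient* if $\mathcal H^n(B_r(x))\le(1-\varepsilon)\omega_nr^n$, where $\omega_n$ is the volume of the Euclidean unit ball.

**Theorem C.** Let $(X,d,\mathfrak m)$ be an $\mathrm{RCD}(K,n)$ space and $0<\varepsilon<1$. Let $B_{r_j}(x_j)$ be pairwise disjoint $\varepsilon$-deficient balls with $x_j\in B_R(p)$ and $r_j\le R$. Then
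$$\sum_j r_j^{\,n-1}\le C(n,\varepsilon,K_-R^2)\,R^{n-1}.$$

This is the Ricci analogue of the codimension-one packing estimate of Li and Naber for Alexandrov spaces [LN]. Its special case $K=0$, $r_j=1$ recovers Gromov's codimension-one volume growth conjecture, proved for manifolds in [KZ, Theorem 1.3]: if all unit balls are $\varepsilon$-deficient, then $\operatorname{vol}B_R\le CR^{n-1}$.

**Corollary D.**

1. An $\mathrm{RCD}(K,n)$ space of essential dimension less than $n$ satisfies $\mathcal H^{n-1}(B_R(p))\le C(n,K_-R^2)R^{n-1}$.
2. Let noncollapsed $\mathrm{RCD}(K,n)$ spaces $(X_i,p_i)$, with normalized measures, converge to $(X,p)$. Then
$$\limsup_i\mathcal H^{n-1}(\partial X_i\cap B_1(p_i))\le C(n,K)\,\mathcal H^{n-1}(\bar B_1(p)).$$
If the left side is positive, both the Hausdorff dimension and the essential dimension of $X$ are at least $n-1$.

The existence question and the collapse question of [DK] are thus answered completely. The sharp constant is obtained only in the setting of Theorem B(1). I do not know whether (1) holds under a Ricci bound for every centre.

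Sections 2–4 prove Theorems C and A and Corollary D. Section 5 is independent of them and proves Theorem B.

## 2. Tools

In Sections 2 and 3, a *space* is an $\mathrm{RCD}(-1,n)$ space with full support, possibly a single point. Convergence means pointed measured Gromov–Hausdorff convergence, with the unit ball at the base point normalized to have measure one. The class of spaces is compact [GMS]. It is preserved when distances are multiplied by $\lambda\ge1$.

We use the Bishop–Gromov and Brunn–Minkowski inequalities [St], the local Poincaré inequality [Ra], and the facts below. Write $\langle f\rangle_B$ for the $\mathfrak m$-average of $f$ on $B$. For a map $u=(u_a)$, let $G_u=(\nabla u_a\cdot\nabla u_b)$. Matrices carry the Hilbert–Schmidt norm.

**(F1) Volume** [DG, BGHZ]. Either $\mathcal H^n\equiv0$, or $\mathfrak m$ is a multiple of $\mathcal H^n$ and the essential dimension is $n$. Let $v(r)\ge\omega_nr^n$ be the volume of an $r$-ball in the simply connected space form with $\mathrm{Ric}=-1$. Then
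$$\theta(x,r)=\mathcal H^n(B_r(x))/v(r)$$
is at most $1$, is nonincreasing in $r$, and is continuous under convergence of spaces and points.

**(F2) Harmonic functions** [J, G3, MN]. If $u$ is harmonic on $B_{4r}(x)$ and $r\le1$, then
$$\sup_{B_{3r}(x)}|\nabla u|^2\le C\langle|\nabla u|^2\rangle_{B_{4r}(x)},$$
$$r^2\langle|\operatorname{Hess}u|^2\rangle_{B_{3r}(x)}\le C\big\langle\,\big||\nabla u|^2-1\big|+r^2|\nabla u|^2\big\rangle_{B_{4r}(x)},$$
with $C=C(n)$. The second estimate is Bochner's inequality tested with a good cutoff. For harmonic $u,w$, the function $\nabla u\cdot\nabla w$ is locally in $W^{1,2}$. Its gradient is bounded by $|\operatorname{Hess}u||\nabla w|+|\operatorname{Hess}w||\nabla u|$.

**(F3) Harmonic approximation** [AH]. Suppose $(X_i,x_i)\to(X,x)$, $u$ is harmonic on $B_t(x)$, and $t'<t$. Along a subsequence, $u$ is the strong $W^{1,2}$ limit of harmonic maps $u_i$ on $B_{t'}(x_i)$. In particular, $G_{u_i}\to G_u$ strongly in $L^1$ on smaller balls.

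**(F4) Splitting** [G2, AH, ABS]. An $\mathrm{RCD}(0,n)$ space containing a line splits off $\mathbb R$. Suppose $(X_i,x_i)$ converges to an $\mathrm{RCD}(0,n)$ space $Y$. Let $u_i:B_{T_i}(x_i)\to\mathbb R^j$ be harmonic, with $T_i\to\infty$, $u_i(x_i)=0$, and
$$\langle|G_{u_i}-I|\rangle_{B_T(x_i)}\to0\quad\text{for each }T\ge1.$$
Then a subsequence converges locally uniformly to the projection of a splitting $Y=\mathbb R^j\times Z$. In any such splitting, $Z$ is a point or an $\mathrm{RCD}(0,n-j)$ space. An $\mathrm{RCD}(0,1)$ space is isometric to a point, a circle, or a closed, possibly unbounded, interval [KL].

**(F5) Laplacian comparison** [G1]. On an $\mathrm{RCD}(0,N)$ space, $\Delta(d_q^2/2)$ is a Radon measure bounded above by $N\mathfrak m$. Here $d_q=d(q,\cdot)$.

## 3. Proof of Theorem C

Fix $\varepsilon$. In this section, constants $C$ depend only on $n$ and $\varepsilon$ unless indicated otherwise. Put
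$$S(X)=\{x:\lim_{r\to0}\theta(x,r)\le1-\varepsilon\}.$$
By (F1), along any convergent sequence $X_i\to X$,
$$x_i\to x,\quad r_i\to0,\quad\theta(x_i,r_i)\le1-\varepsilon\quad\Longrightarrow\quad x\in S(X).\tag{2}$$
In particular $S(X)$ is closed. If $\mathcal H^n\equiv0$, then $S(X)=X$.

For $0<r\le1$, define the *excess*
$$E(x,r)=r^2+\inf_u\langle|G_u-I|\rangle_{B_{4r}(x)}.$$
The infimum is over harmonic maps $u:B_t(x)\to\mathbb R^k$ with $t>4r$. Taking $u=0$ shows that $E\le1+\sqrt k$. By (F3),
$$\limsup_iE(x_i,r)\le E(x,r)\quad\text{whenever }(X_i,x_i)\to(X,x).\tag{3}$$

Call $x$ *tame* if $E(x,r)=O(r^{1/2})$ as $r\to0$. Let $\mathcal W(X)$ be the set of points of $S(X)$ that are not tame. Both $S(X)$ and $\mathcal W(X)$ are unchanged by rescaling.

We first prove the packing estimate up to an error controlled by the excess. We then show that $\mathcal H^k(\mathcal W(X))=0$, which allows the error to be absorbed.

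### 3.1. A local estimate

Put $L=16\omega_k/\omega_n$.

**Lemma 1.** There is $\delta=\delta(n,\varepsilon)\in(0,\frac12]$ with the following property. Suppose $0<s=d(x,y)\le\delta$ and $\theta(x,s),\theta(y,s)\le1-\varepsilon$. Suppose $u:B_{s/\delta}(x)\to\mathbb R^k$ is harmonic and
$$|u(x)-u(y)|\le\delta s,\qquad\langle|G_u-I|\rangle_{B_t(x)}\le\delta\quad\text{for }s\le t\le s/\delta.$$
Then $\theta(x,s)>\frac14>\theta(x,Ls)$.

*Proof.* Take counterexamples with $\delta_i\to0$ and rescale so that $d(x_i,y_i)=1$. By (F4), a subsequence converges to $\mathbb R^k\times Z$, with $x_i\to(0,a)$, $y_i\to(0,b)$ and $d_Z(a,b)=1$. By (F1), the unit balls at both limit points have volume less than $\omega_n$.

If $Z$ were a circle, its length would be at least $2$, and unit balls would have volume $\omega_n$. So $Z$ is an interval, and we may take $b=a+1$. The two volume deficits force
$$[a,b]\subset Z\subset(a-1,b+1).$$
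Hence $B_1((0,a))$ has volume at least $\omega_n/2$, while $B_L((0,a))$ has volume at most $3\omega_kL^k=\frac3{16}\omega_nL^n$. By (F1), the conclusion holds for large $i$, a contradiction. ∎

The next lemma uses a weighted maximal function, as in [BPS] and [BNS].

**Lemma 2.** There is $C_0=C_0(n,\varepsilon)$ such that, for every $x\in X$ and $0<r\le1$, some function $\rho:B_r(x)\to[0,r]$ has the following properties.

(a) If $\rho(y)=0$, then $y$ is tame.

(b) There are countably many balls $B_{s_l}(y_l)$ with $s_l\le6r$ and $\sum s_l^k\le C_0E(x,r)r^k$, such that every $y$ with $\rho(y)>0$ lies in one of them whose radius is at least $\rho(y)$.

(c) If $B_{r_j}(x_j)$ are finitely many disjoint $\varepsilon$-deficient balls with $x_j\in B_r(x)$ and $\rho(x_j)<r_j\le r$, then $\sum r_j^k\le C_0r^k$.

*Proof.* Write $E=E(x,r)$, and let $\eta=\eta(n,\varepsilon)>0$ be a small number chosen below. If $E>\eta$, take $\rho\equiv r$ and use the single ball $B_r(x)$ in (b).

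Otherwise choose $u$ with $\langle|G_u-I|\rangle_{B_{4r}(x)}\le E$. Put $G=G_u$ and $H=\sum_a|\operatorname{Hess}u_a|^2$. By (F2),
$$|\nabla u|\le C(n)\ \text{ on }B_{3r}(x),\qquad r^2\langle H\rangle_{B_{3r}(x)}\le C(n)E.\tag{4}$$
With the convention $\sup\emptyset=0$, define
$$\rho(y)=\sup\{s\in(0,r]:\ rs\,\langle H\rangle_{B_{2s}(y)}>\eta^2\}.$$
For $\rho(y)<s\le r$, the Poincaré inequality gives
$$\big\langle|G-\langle G\rangle_{B_s(y)}|\big\rangle_{B_s(y)}\le C(n)\,\eta\,(s/r)^{1/2}.\tag{5}$$
Also $\langle|G-I|\rangle_{B_r(y)}\le C(n)\eta$ by doubling. Sum (5) over dyadic scales and choose $\eta$ small. With $\delta$ from Lemma 1, we obtain
$$\langle|G-I|\rangle_{B_s(y)}\le\delta\qquad\text{for }\rho(y)<s\le r.\tag{6}$$

*Proof of (a).* If $\rho(y)=0$, then by (5) and (6) the averages $\langle G\rangle_{B_s(y)}$ converge to a symmetric matrix $Q$ with $|Q-I|\le\frac12$. Moreover $\langle|G-Q|\rangle_{B_s(y)}=O(s^{1/2})$. The harmonic map $Q^{-1/2}u$ shows that $y$ is tame.

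*Proof of (b).* For each $y$ with $\rho(y)>0$, choose $\sigma_y\in(\rho(y)/2,\rho(y)]$ satisfying the inequality that defines $\rho$. Vitali's lemma gives disjoint balls $B_l=B_{2\sigma_l}(y_l)$, with $\sigma_l=\sigma_{y_l}$, such that each $B_{2\sigma_y}(y)$ meets some $B_l$ with $\sigma_l\ge\sigma_y/2$. Put $s_l=6\sigma_l$. For this $l$ we have $d(y,y_l)<s_l$ and $\rho(y)\le s_l$.

By Bishop–Gromov and the choice of $\sigma_l$,
$$\Big(\frac{\sigma_l}r\Big)^n\le C\frac{\mathfrak m(B_l)}{\mathfrak m(B_{3r}(x))}\le\frac{C\,r\sigma_l}{\eta^2\,\mathfrak m(B_{3r}(x))}\int_{B_l}H\,d\mathfrak m.$$
Divide by $\sigma_l/r$, sum over $l$, and use (4).

*Proof of (c).* Split the centres into at most $C$ groups of diameter at most $\delta r$, and consider one group. By (4), the Euclidean balls $D_j=B_{\delta r_j/2}(u(x_j))\subset\mathbb R^k$ lie in a ball of radius $Cr$. It therefore suffices to bound their overlap.

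Consider a subfamily of the $D_j$ with a common point. For distinct indices $i,j$ in it, put $s=d(x_i,x_j)$. Disjointness gives $s\ge\max(r_i,r_j)$. Hence $|u(x_i)-u(x_j)|\le\delta s$ and $\theta(x_i,s),\theta(x_j,s)\le1-\varepsilon$. Since $\rho(x_i)<s$ and $s/\delta\le r$, estimate (6) allows us to apply Lemma 1:
$$\theta\big(x_i,d(x_i,x_j)\big)>\tfrac14>\theta\big(x_i,L\,d(x_i,x_j)\big).$$

Let $x_i,x_j$ be a closest pair in the subfamily, at distance $s_0$. Every centre $x_l\ne x_i$ in the subfamily satisfies $\theta(x_i,d(x_i,x_l))>\frac14>\theta(x_i,Ls_0)$. By monotonicity, $d(x_i,x_l)<Ls_0$. The centres thus form an $s_0$-separated subset of $B_{Ls_0}(x_i)$, so there are at most $C(n)$ of them. ∎

### 3.2. Dimension reduction

The following is a form of Federer's reduction that does not require tangent cones to be metric cones. It is in the spirit of the dimension gap arguments in [CC] and [DG]. We write $\mathcal H^\alpha_\infty$ for Hausdorff content.

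**Lemma 3.** Let $\alpha\ge k$. Assign to each space $X$ a subset $F(X)$, invariantly under isomorphisms and rescaling. Assume:

(i) if $(X_i,p_i)\to(Y,p)$ and $\mathcal H^\alpha(F(Y))=0$, then $\mathcal H^\alpha_\infty(F(X_i)\cap B_1(p_i))\to0$;

(ii) $\mathcal H^\alpha(F(Y))=0$ for every $\mathrm{RCD}(0,n)$ space of the form $Y=\mathbb R^k\times Z$.

Then $\mathcal H^\alpha(F(X))=0$ for every space $X$.

*Proof.* Call $X$ *bad* if $\mathcal H^\alpha(F(X))>0$. At $\mathcal H^\alpha$-almost every $x\in F(X)$ we have, by [Fe, 2.10.19],
$$\limsup_{r\to0}r^{-\alpha}\mathcal H^\alpha_\infty(F(X)\cap B_r(x))>0.$$
By (i), some tangent cone at such a point is bad. So a bad space has a bad tangent cone at a point outside any prescribed $\mathcal H^\alpha$-null set.

Suppose a bad space exists. Choose a bad $\mathrm{RCD}(0,n)$ space $\mathbb R^j\times Z$ with $j$ maximal. By (ii), $j<k$. Hence $Z$ is not a point, and it is an $\mathrm{RCD}(0,N)$ space with $N=n-j\ge2$. Denote its measure by $\mathfrak m$.

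Fix $q\in Z$. By (F5), $\nu=N\mathfrak m-\Delta(d_q^2/2)$ is a nonnegative Radon measure. By the $5r$-covering lemma, the set
$$Z_0=\{q\}\cup\{z:\limsup_{r\to0}r^{1-N}\nu(B_r(z))=\infty\}$$
is $\mathcal H^{N-1}$-null. Since $j+N-1=k\le\alpha$, the set $\mathbb R^j\times Z_0$ is $\mathcal H^\alpha$-null. We therefore obtain a bad space $\mathbb R^j\times Z'$, where $(Z',\mathfrak m',z')$ is a tangent cone of $Z$ at some $z\notin Z_0$, along scales $r_i\to0$.

By Bishop–Gromov, $\Theta=\lim_{r\to0}r^{-N}\mathfrak m(B_r(z))$ exists in $(0,\infty]$.

*Case 1: $\Theta=\infty$.* On the rescaled spaces $(Z,d/r_i,\mathfrak m/\mathfrak m(B_{r_i}(z)))$, consider
$$f_i=\frac{d_q^2-d_q(z)^2}{2r_id_q(z)}.$$
Then $f_i(z)=0$, and $|\nabla f_i|=d_q/d_q(z)\to1$ uniformly on each rescaled ball $B_T$ about $z$. Since $z\notin Z_0$, the Laplacian of $f_i$ in the rescaled space satisfies
$$|\Delta f_i|(B_T)\le\frac{r_i\,(N\mathfrak m+\nu)(B_{Tr_i}(z))}{d_q(z)\,\mathfrak m(B_{r_i}(z))}\le C_{z,T}\Big(r_i+\frac{r_i^N}{\mathfrak m(B_{r_i}(z))}\Big)\longrightarrow0.$$

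Let $g_i$ be harmonic on $B_T$ with $f_i-g_i\in W^{1,2}_0(B_T)$. By the maximum principle, $|f_i-g_i|\le3T$ for large $i$. Therefore
$$\int_{B_T}|\nabla(f_i-g_i)|^2=\int_{B_T}\nabla f_i\cdot\nabla(f_i-g_i)\le3T\,|\Delta f_i|(B_T)\longrightarrow0.$$
Thus $\langle||\nabla g_i|^2-1|\rangle_{B_T}\to0$. Letting $T\to\infty$ slowly, (F4) shows that $Z'$ splits off a line. This contradicts the maximality of $j$.

*Case 2: $\Theta<\infty$.* Then $\mathfrak m'(\bar B_R(z'))=R^N$ for all $R$. Fix $0<t<1$. Consider the points $\gamma(t)$, where $\gamma:[0,1]\to Z'$ is a shortest geodesic from $z'$ to a point of $\bar B_R(z')$. They form a compact subset of $\bar B_{tR}(z')$, of measure at least $(tR)^N$ by Brunn–Minkowski. By full support, this set contains $B_{tR}(z')$.

So every point other than $z'$ lies in the interior of a shortest geodesic, and its tangent cones split off a line. Since $\mathbb R^j\times\{z'\}$ is $\mathcal H^\alpha$-null, $\mathbb R^j\times Z'$ has a bad tangent cone that splits off $\mathbb R^{j+1}$. This again contradicts maximality. ∎

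**Lemma 4.** $\mathcal H^{k+1/2}(S(X))=0$ for every space $X$.

*Proof.* Apply Lemma 3 with $F=S$ and $\alpha=k+\frac12$. For (i), cover the compact set $S(Y)\cap\bar B_1(p)$ by finitely many open balls with $\sum r^\alpha$ small. By (2), the corresponding balls in $X_i$ cover $S(X_i)\cap B_1(p_i)$ for large $i$. For (ii), the list in (F4) shows that $S(\mathbb R^k\times Z)$ lies in at most two copies of $\mathbb R^k$. ∎

**Lemma 5.** Suppose $(X_i,p_i)\to(X,p)$ and $\mathcal H^k(\mathcal W(X))=0$. Let $0<a\le1$. Then there are $b>0$, radii $t_1,\dots,t_J\in[b,a]$ independent of $i$, and points $y_1^i,\dots,y_J^i\in X_i$ such that, for all large $i$,
$$\sum_hE(y_h^i,t_h)\,t_h^k\le2a,\qquad\{x\in B_1(p_i):\theta(x,b)\le1-\varepsilon\}\subset\bigcup_hB_{t_h}(y_h^i).$$

*Proof.* The set $S(X)$ is the union of $\mathcal W(X)$ and the sets
$$S_l=\{x\in S(X):E(x,r)\le l\,r^{1/2}\text{ for all }r\le1\},\qquad l\in\mathbb N.$$
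Each of these sets can be covered by balls $B_t(y)$ centred in it, with $t\le a$ and $\sum E(y,t)t^k$ arbitrarily small. For $\mathcal W(X)$ this holds because $E$ is bounded. For $S_l$ it follows from Lemma 4.

By compactness, $S(X)\cap\bar B_1(p)$ has a finite cover by open balls $B_{t_h}(y_h)$ with $\sum E(y_h,t_h)t_h^k\le a$. Choose $y_h^i\to y_h$. The first assertion follows from (3).

If the second assertion failed for every small $b$, a subsequence would contain uncovered points $x_i\in B_1(p_i)$ with $\theta(x_i,b_i)\le1-\varepsilon$ and $b_i\to0$. By (2), they would subconverge to an uncovered point of $S(X)\cap\bar B_1(p)$, which is impossible. ∎

**Proposition 6.** $\mathcal H^k(\mathcal W(X))=0$ for every space $X$.

*Proof.* Apply Lemma 3 with $F=\mathcal W$ and $\alpha=k$. Condition (ii) holds because $E(y,r)=r^2$ on $\mathbb R^k\times Z$. For (i), take the cover from Lemma 5 and apply Lemma 2(a),(b) to each of its balls. This gives $\mathcal H^k_\infty(\mathcal W(X_i)\cap B_1(p_i))\le Ca$ for large $i$, and $a$ is arbitrary. ∎

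### 3.3. Conclusion of the proof

Given a finite family of disjoint $\varepsilon$-deficient balls in a space $X$, put
$$\mu(x,r)=\sum_{x_j\in B_r(x),\ r_j\le r}r_j^k,\qquad\Lambda=\sup_{x\in X,\ 0<r\le1}\frac{\mu(x,r)}{r^k}.$$
The number $\Lambda$ is at most the number of balls, so it is finite. We claim that $\Lambda\le C(n,\varepsilon)$.

Otherwise there are spaces and families with $\Lambda_i\to\infty$. Rescale a nearly maximizing ball to radius one. We get base points $p_i$ with
$$\mu_i(p_i,1)\ge\Lambda_i/2,\qquad\mu_i(x,r)\le\Lambda_ir^k\quad\text{for all }x\text{ and all }r\le1.$$
Pass to a convergent subsequence. By Proposition 6, we may apply Lemma 5 with $a=\min\{\frac16,\frac1{8C_0}\}$.

Consider the balls counted by $\mu_i(p_i,1)$. Those with $r_j\ge b$ have $b$-separated centres, so they contribute at most $C(n,b)$.

If $r_j<b$, then $\theta(x_j,b)\le1-\varepsilon$. Hence $x_j$ lies in some $B_{t_h}(y_h^i)$, and $r_j\le t_h$. Let $\rho$ be the function given by Lemma 2 on that ball.

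- The balls with $r_j>\rho(x_j)$ contribute at most $C_0t_h^k$, by (c).
- By (b), each ball with $r_j\le\rho(x_j)$ is counted in some $\mu_i(y_l,s_l)$, where $s_l\le6a\le1$. These balls contribute at most $\Lambda_i\sum s_l^k\le\Lambda_iC_0E(y_h^i,t_h)t_h^k$.

Summing over $h$ gives
$$\frac{\Lambda_i}2\le C(n,b)+C_0\sum_ht_h^k+2aC_0\Lambda_i.$$
The last term is at most $\Lambda_i/4$, and the other two terms on the right do not depend on $i$. This contradicts $\Lambda_i\to\infty$ and proves the claim.

In Theorem C it suffices to treat finite families. Multiply distances by $\max\{1/R,\sqrt{K_-}\}$. The space becomes $\mathrm{RCD}(-1,n)$, and $R$ becomes $R'=\max\{1,\sqrt{K_-}R\}$. At most $C(n,R')$ balls of the family have radius greater than $1$, and their radii are at most $R'$. For the remaining balls, cover $B_{R'}(p)$ by $C(n,R')$ unit balls and apply the claim. ∎

## 4. Proofs of Theorem A and Corollary D

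*Proof of Theorem A.* A point with a half-space tangent cone has volume density $\frac12$. The density is lower semicontinuous by (F1), so it is at most $\frac12$ on $\partial X$. By Bishop–Gromov, there is $c=c(n,K_-R^2)\in(0,1]$ such that $B_r(x)$ is $\frac14$-deficient whenever $x\in\partial X$ and $r\le cR$.

For such $r$, Theorem C shows that a maximal $2r$-separated subset of $\partial X\cap B_{2R}(p)$ has at most $C(R/r)^k$ points. The balls of radius $2r$ about these points cover $\partial X\cap B_{2R}(p)$. Letting $r\to0$ gives the first estimate.

The balls of radius $3r$ about the same points cover $B_r(\partial X)\cap B_R(p)$, and each has volume at most $Cr^n$. This gives the second estimate for $r\le cR$. For $r>cR$ it follows from $\mathcal H^n(B_R(p))\le CR^n$. ∎

*Proof of Corollary D.* (1) By (F1), $\mathcal H^n\equiv0$, so every ball is deficient. Apply the preceding covering argument to $B_R(p)$.

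(2) Cover $\bar B_1(p)$ by finitely many open balls of radii $t_h\le1$. The corresponding balls in $X_i$ cover $B_1(p_i)$ for large $i$. By Theorem A, the limit superior is at most $C\sum t_h^k$. Taking the infimum over covers proves the inequality.

If the left side is positive, then $\mathcal H^k(X)>0$, so $\dim_{\mathcal H}X\ge k$. Suppose the essential dimension is less than $n$. Then $S(X)=X$, and Proposition 6 provides a tame point $x$. Choose $r_i\to0$ and $T_i\to\infty$ with $T_i^nE(x,r_i)\to0$. By Bishop–Gromov and (F4), a tangent cone at $x$ along the scales $r_i/T_i$ splits off $\mathbb R^k$. The essential dimension is lower semicontinuous under convergence [K], so that of $X$ is at least $k$. ∎

## 5. Proof of Theorem B

Let $\nu$ be the outward unit normal of $\partial M$. Convexity means $\mathrm{II}(v,v)=\nabla_v\nu\cdot v\ge0$. Fix an interior point $q$, and put
$$r=d(q,\cdot),\qquad\Sigma=\partial M\cap\bar B_R(q).$$
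Integrals over subsets of $\partial M$ are taken with respect to area.

Every shortest path from $q$ is a geodesic that meets $\partial M$ at most at its endpoint, and then transversally. To see this, recall that shortest paths are $C^1$ [AA], so a contact before the endpoint would be tangential. But the first contact cannot be tangential. Indeed, along the reversed geodesic, the distance $f\ge0$ to $\partial M$ satisfies $f''\le Cf$ by convexity. Then $f(0)=f'(0)=0$ would force $f\equiv0$ near $0$.

### 5.1. Laplacian comparison on the boundary

Let $u=r|_{\partial M}$ and $W=\sqrt{1-|\nabla u|^2}$, where the gradient is taken in $\partial M$. If $\kappa>0$, we work in the region $r<\pi/(2\sqrt\kappa)$.

**Lemma 7.** For almost every $x\in\partial M$, every unit-speed shortest geodesic $\gamma$ from $q$ to $x$ arrives with $\gamma'\cdot\nu=W(x)$. The function $W$ is locally bounded away from zero. In the sense of distributions on $\partial M$,
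$$\operatorname{div}\Big(\frac{\nabla u}W\Big)\le\frac k{W\operatorname{tn}u}.\tag{7}$$

*Proof.* Extend $M$ slightly beyond its boundary. Let $\gamma:[0,l]\to M$ be shortest from $q$ to $x\in\partial M$. Put $e=\gamma'(l)$ and $w=e\cdot\nu>0$. For small $v=ae+v^\perp\in T_xM$ with $v^\perp\perp e$, let $\ell(\exp_xv)$ be the length of the curve
$$t\mapsto\exp_{\gamma(t)}\Big(\frac{at}l\gamma'(t)+\frac{\operatorname{sn}t}{\operatorname{sn}l}P_tv^\perp\Big),$$
where $P_t$ is parallel transport along $\gamma$. By transversality, this curve stays in $M$ if its endpoint does. So $\ell$ is a smooth function that touches $r$ from above at $x$.

The first variation formula gives $\nabla\ell(x)=e$. By the second variation formula, $\operatorname{Hess}\ell(v,v)$ is the index form of $(\operatorname{sn}t/\operatorname{sn}l)P_tv^\perp$. Using the Ricci bound, we have at $x$
$$\operatorname{Hess}\ell(e,\cdot)=0,\qquad\Delta\ell\le k/\operatorname{tn}l.$$

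The restriction $\bar\ell=\ell|_{\partial M}$ has gradient $\xi=e-w\nu$ at $x$, with $|\xi|^2=1-w^2$. Its Hessian there is $\operatorname{Hess}\ell-w\,\mathrm{II}\le\operatorname{Hess}\ell$. Since $\operatorname{Hess}\ell(e,\cdot)=0$, we also have
$$\operatorname{Hess}\ell(\xi,\xi)=w^2\operatorname{Hess}\ell(\nu,\nu).$$
This identity supplies the normal term missing from the tangential trace. At $x$,
$$\operatorname{div}\frac{\nabla\bar\ell}{\sqrt{1-|\nabla\bar\ell|^2}}=\frac1w\Big(\Delta_{\partial M}\bar\ell+\frac{\operatorname{Hess}\bar\ell(\xi,\xi)}{w^2}\Big)\le\frac{\Delta\ell}w\le\frac k{w\operatorname{tn}l}.\tag{8}$$

The Hessians of these barriers are locally uniformly bounded, so $u$ is locally semiconcave. Where $u$ is differentiable, $\nabla u=\xi$ and $W=w$. Compactness of the set of shortest geodesics gives a local positive lower bound for $w$. Where $u$ is twice differentiable, $\operatorname{Hess}u\le\operatorname{Hess}\bar\ell$. So (8) gives (7) pointwise almost everywhere.

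Finally, mollify $u$ in a chart. The mollifications $u_j$ have Hessians uniformly bounded above, and $|\nabla u_j|$ stays uniformly below $1$. Their first and second derivatives converge almost everywhere to those of $u$. Hence the functions $\operatorname{div}\big(\nabla u_j/\sqrt{1-|\nabla u_j|^2}\big)$ are uniformly bounded above. Integrating against a nonnegative test function and applying Fatou's lemma gives (7) in the sense of distributions. ∎

Put $z=(\operatorname{sn}r/\operatorname{sn}R)^k$, so that $dz/dr=kz/\operatorname{tn}r$. For $a\ge0$, test (7) with the Lipschitz function $(z^{-1}-z^a)_+$. Since $|\nabla u|^2=1-W^2$, we get
$$\int_\Sigma\frac{(z^{-1}+az^a)(1-W^2)}{W\operatorname{tn}r}\le\int_\Sigma\frac{z^{-1}-z^a}{W\operatorname{tn}r}.$$
Both integrands vanish almost everywhere on $\{r=R\}$. The choices $a=0$ and $a=1$ give
$$\int_\Sigma\frac1{W\operatorname{tn}r}\le\int_\Sigma\frac W{z\operatorname{tn}r},\qquad\int_\Sigma\frac{2z}{W\operatorname{tn}r}\le\int_\Sigma\frac{(1+z^2)W}{z\operatorname{tn}r}.\tag{9}$$

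We also need a flux estimate. Let $U\subset\mathbb S^k$ be the compact set of initial directions of shortest geodesics from $q$ to $\Sigma$. Let $l(\omega)$ be the length of the geodesic with direction $\omega$. Let $J(t,\omega)$ be the polar volume density at $q$. By Bishop's comparison, $J/\operatorname{sn}^k$ is nonincreasing and at most $1$ on $(0,l(\omega)]$.

By transversality, the map $\omega\mapsto\exp_q(l(\omega)\omega)$ extends smoothly to a neighbourhood of $U$. It maps $U$ onto $\Sigma$, with Jacobian $J/(\gamma'\cdot\nu)$. For continuous $f\ge0$, the area formula gives
$$\int_\Sigma f(r)W\le\int_Uf(l(\omega))\,J(l(\omega),\omega)\,d\omega.\tag{10}$$
In particular,
$$\int_\Sigma\frac Wz\le A(R).\tag{11}$$

### 5.2. The sharp bound

Take $q=p$ and put $\tau=\operatorname{tn}r/\operatorname{tn}R$. The arithmetic–geometric mean inequality and the second inequality in (9) give
$$\mathcal H^k(\Sigma)\le\int_\Sigma\Big(\frac z{2\tau W}+\frac{\tau W}{2z}\Big)\le\int_\Sigma\Big[\frac{1+z^2}{4\tau}+\frac\tau2\Big]\frac Wz.\tag{12}$$
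The expression in square brackets is at most $1$ exactly when $2(1-\tau)^2\le1-z^2$.

On $\Sigma$, the hypothesis gives $\tau\ge(2-\beta)/(2+\beta)$, that is, $2(1-\tau)\le\beta(1+\tau)$. Therefore
$$2(1-\tau)^2\le\beta(1-\tau^2)\le\operatorname{cs}(r)^2(1-\tau^2)=1-\frac{\operatorname{sn}(r)^2}{\operatorname{sn}(R)^2}\le1-z^2.$$
Now (11) and (12) give $\mathcal H^k(\Sigma)\le A(R)$.

Suppose equality holds. Since $k\ge2$, the last inequality in the chain above is strict for $r<R$. So the relatively open set $\partial M\cap B_R(p)$ has measure zero, and is therefore empty. Equality also holds in (11). By (10), the closed set $U$ has full measure, so $U=\mathbb S^k$, and $J(R,\omega)=\operatorname{sn}(R)^k$ for every $\omega$.

Thus every geodesic from $p$ minimizes until it reaches $\partial M$ at time $R$, and $M=\bar B_R(p)$. By the equality case of Bishop's comparison, $\exp_p$ pulls the metric back to the model metric. It is injective on the open ball because the geodesics minimize. It is injective on the sphere because they realize $d(p,\partial M)$ and so meet $\partial M$ orthogonally. This proves part (1). ∎

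### 5.3. An arbitrary centre

Let $\kappa\le0$ and $V(t)=\int_0^tA$. Since $(A\operatorname{tn})'=(k+\operatorname{cs}^{-2})A$ and $\operatorname{cs}\ge1$,
$$kV\le A\operatorname{tn}\le nV.\tag{13}$$
By (13) and the monotonicity of $J/\operatorname{sn}^k$, we have $\operatorname{tn}(l)J(l,\omega)\le n\int_0^lJ(t,\omega)\,dt$. So (10) gives $\int_\Sigma W\operatorname{tn}r\le n\operatorname{vol}B_R(q)$.

Combine this with Cauchy–Schwarz, the first inequality in (9), and (11). For every interior point $q$ and every $R$,
$$\mathcal H^k(\partial M\cap\bar B_R(q))^2\le\int_\Sigma W\operatorname{tn}r\int_\Sigma\frac1{W\operatorname{tn}r}\le\frac{n\operatorname{vol}(B_R(q))\,A(R)}{\operatorname{tn}d(q,\partial M)}.\tag{14}$$
We will choose $q$ near $p$ so that, if the denominator is small, the volume is correspondingly small.

By approximation, we may assume that $p$ is interior. Fix $R_0>0$ and put
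$$\phi(R)=\frac{\mathcal H^k(\partial M\cap\bar B_R(p))}{A(R)},\qquad\Lambda=\max\Big\{1,\sup_{0<R\le R_0}\phi(R)\Big\}<\infty.$$
Given $R\le R_0$, set
$$h=\frac{\operatorname{tn}R}{4n},\qquad\vartheta=\frac{\operatorname{vol}B_h(p)}{V(h)}\le1.$$
Let $q$ maximize the distance to $\partial M$ over $\bar B_h(p)$, and let $D>0$ be the maximum value. Apply (14) with radius $R+h$, and then Bishop–Gromov at $p$:
$$\phi(R)^2A(R)^2\le\frac{n\,\vartheta\,V(R+2h)\,A(R+h)}{\operatorname{tn}D}.$$

We have $(\log A)'=k/\operatorname{tn}$ and $(\log V)'\le n/\operatorname{tn}$. Hence $A(R+h)\le e^{1/4}A(R)$ and $V(R+2h)\le e^{1/2}V(R)$. Also $nV(R)\le6nhA(R)$, by (13) and $n\ge3$. Since $6e^{3/4}<13$,
$$\phi(R)^2\le13n\,\frac{h\vartheta}{\operatorname{tn}D}.\tag{15}$$

We claim that $h\vartheta/\operatorname{tn}D\le3n\Lambda$. Put $c=\operatorname{cs}h$. Since $\sqrt{|\kappa|}\,h\le1/(4n)$, we have $c\le e^{1/(32n^2)}$. Also $\operatorname{tn}t\ge t/c$ for $t\le h$.

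If $D\ge h/n$, then $h\vartheta/\operatorname{tn}D\le nc$, and the claim holds.

Suppose $D<h/n$. Every point of $B_h(p)$ lies on a shortest normal segment of length at most $D$ issuing from $\partial M\cap\bar B_{h+D}(p)$. By the Heintze–Karcher comparison [HK], the Jacobian of the normal exponential map along such a segment is at most $\operatorname{cs}(D)^k\le c^k$. Since $h+D\le R$,
$$\operatorname{vol}B_h(p)\le Dc^k\Lambda A(h+D)\le Dc^ke^c\Lambda A(h).$$
By (13), $V(h)\ge hA(h)/(nc)$. Hence $h\vartheta/\operatorname{tn}D\le nc^{n+1}e^c\Lambda\le3n\Lambda$, which proves the claim.

Now (15) gives $\phi(R)^2\le39n^2\Lambda$ for every $R\le R_0$. Thus $\Lambda^2\le39n^2\Lambda$, and so $\Lambda\le39n^2$. Since $R_0$ was arbitrary, part (2) follows. ∎
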